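\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Thom's Transversality Theorem by a Bracket Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Bernard and Mandorino proved that the maps whose jet is not transverse to a given analytic submanifold form a rectifiable set of positive codimension. We give a short proof of their theorem, based on a Lie bracket and the implicit function theorem. It applies to every submanifold of class $C^2$.

\section{Introduction}

A function of $n$ variables fails to be Morse when, at some point, its gradient and its Hessian determinant both vanish. This makes $n+1$ equations for $n$ unknowns, so the non-Morse functions should form a set of codimension one. The count is easy to justify, because the equations define an algebraic set of codimension $n+1$ in the space of $2$-jets.

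Let us try the same count on an example which is not algebraic. Take coordinates $(x,y,u,w)$ on $J^2(\R,\R)$, so that $j^2_xf=(x,f(x),f'(x),f''(x))$. Consider the surface $A=\{y=g(x,u)\}$ in $J^1(\R,\R)$, where $g$ is any $C^2$ function. The curve $j^1f$ fails to be transverse to $A$ at $x$ exactly when $j^2_xf$ satisfies
\[
y=g,\qquad g_x-u+w\,g_u=0 .
\]
Where $g_u\neq0$, these equations determine $y$ and $w$, and we find the expected codimension two. Where $g_u=0$, the variable $w$ is free, and we need the plane set $\{g_u=0,\ g_x-u=0\}$ to be covered by curves. It is, because
\begin{equation}\label{example}
\partial_x(g_u)-\partial_u(g_x-u)=1,
\end{equation}
so that at each point one of the two equations has a nonzero differential. The purpose of this paper is to show that this remark suffices in general.

Let $B^n$ be the open unit ball of $\R^n$, $n\ge1$, and let $Y$ be a finite dimensional manifold. All manifolds are second countable. For a submanifold $A$ of $J^p(B^n,Y)$ and $r\ge p+1$, we write $NA$ for the set of maps $f\in C^r(\bar B^n,Y)$ such that $j^pf$ fails to be transverse to $A$ at some point of $B^n$. The notions of smallness used below are defined in Section~\ref{small}.

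\begin{thm}\label{main}
Let $A$ be a $C^2$ submanifold of codimension $c$ in $J^p(B^n,Y)$.
\begin{itemize}
\item If $c\ge n+1$ and $r\ge p+1$, then $NA$ is rectifiable of codimension $c-n$.
\item If $c\le n$ and $r\ge p+1+n-c$, then $NA$ is Baire meager and Aronszajn null.
\item If $c\le n$ and $r\ge p+2$, then $NA$ is rectifiable of codimension one.
\end{itemize}
In all three cases, $NA$ is Baire meager, Aronszajn null and Haar null in $C^r(\bar B^n,Y)$.
\end{thm}

This is Theorem 3 of Bernard and Mandorino \cite{BM}, where $A$ is assumed to be smooth, and analytic in the third point. The heart of the matter is the size of the set
\[
\tilde A=\{\,j^{p+1}_xf : j^pf\text{ is not transverse to }A\text{ at }x\,\}.
\]

\begin{thm}\label{jets}
Let $X$ and $Y$ be finite dimensional smooth manifolds, with $\dim X=n$, and let $A$ be a $C^k$ submanifold of $J^p(X,Y)$, $2\le k\le\infty$. Then $\tilde A$ is contained in a countable union of $C^{k-1}$ submanifolds of codimension $n+1$ in $J^{p+1}(X,Y)$.
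\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{transfer} below deals with submanifolds of codimension at least $n$. Applied to $A$, it settles the case $c\ge n$, $r\ge p+1$, except for the rectifiability when $c=n$. In all that remains to be proved, $r\ge p+2$. Cover $\tilde A$ by submanifolds $S_i$ as in Theorem~\ref{jets}. If $f\in NA$, then $j^{p+1}f$ meets some $S_i$, and cannot do so transversally because $S_i$ has codimension $n+1$. Thus $NA\subset\bigcup_i NS_i$. By Proposition~\ref{transfer}, each $NS_i$ is rectifiable of codimension one, Baire meager and Aronszajn null.
\end{proof}

The plan of deducing Thom's theorem from a bound on $\tilde A$ is due to Gromov \cite[p.~33]{G}, and is followed by Eliashberg and Mishachev \cite[Section 2.3]{EM}. Bernard and Mandorino observed that the bound had not been proved, and stated it as their Conjecture 2. They established it for non-degenerate submanifolds by a study of the minors of a matrix, and then for analytic submanifolds by stratification and induction on $p$. For the second point of Theorem~\ref{main} they used the theorem of Sard and Smale. Our proof needs no study of minors, no analytic stratification and no induction on $p$, and it uses Sard's theorem only in its elementary case, where the source has no larger dimension than the target.

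Theorem~\ref{jets} gives the conjecture with ``is contained in a countable union'' in place of ``is a countable union''. As noted in \cite{BM}, this is all that the applications require. We recover the equality in the two cases treated there, but do not claim it for all smooth $A$.

We borrow from \cite{BM} the splitting according to rank, and the use of the lexicographic order to make a matrix triangular. The bracket argument is the classical one which bounds the dimension of the integral manifolds of a contact structure. It has been used to bound the set where a $C^2$ submanifold is tangent to a non-involutive distribution, see \cite{Ba,BPR,AMM} and, for an approach through the implicit function theorem, \cite{D}. What we add is a choice of covector and of vector fields which makes it apply to non-transversality in jet spaces.

Section~\ref{small} contains the standard passage from jets to maps. Theorem~\ref{jets} is proved in Section~\ref{proof}, which can be read independently.

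\section{Small sets and rectifiable sets of maps}\label{small}

\subsection{Definitions}

We follow the conventions of \cite{BM}, which build on \cite{Z,Be}. Let $E$ be a separable Banach space. A subset of $E$ is \textbf{Baire meager} if countably many closed sets with empty interior cover it. It is \textbf{Aronszajn null} if, for every sequence $(e_j)$ with dense span, it can be covered by Borel sets $C_j$ such that $\{t\in\R: f+te_j\in C_j\}$ has measure zero for all $f\in E$ and all $j$. Such sets are Haar null \cite[Chapter 6]{BL}. A subset of a Banach manifold has one of these properties if it has it in every $C^1$ chart.

A \textbf{Lipschitz graph of codimension $d$} in $E$ is a subset of the graph of a Lipschitz map $E'\to E''$, where $E=E'\oplus E''$ is a topological splitting and $\dim E''=d$. A subset of a separable Banach manifold is \textbf{rectifiable of codimension $d$} if it is covered by countably many sets $\varphi(\Gamma)$, where $\varphi$ is a $C^1$ Fredholm map of some index $i$, defined on an open subset of a separable Banach space, and $\Gamma$ is a Lipschitz graph of codimension $d+i$. All these classes are stable under taking subsets and countable unions.

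\subsection{From jets to maps}

We use three standard facts.
\begin{itemize}
\item[(a)] The space $F=C^r(\bar B^n,Y)$ is a separable Banach manifold. For $r\ge q+1$, the evaluation $(x,f)\mapsto j^q_xf$ is a $C^1$ submersion from $B^n\times F$ to $J^q(B^n,Y)$, see \cite[Theorem 10.4]{AR}.
\item[(b)] If $\dim M\le m<\infty$, the critical values of a $C^1$ map $M\to\R^m$ form a set of measure zero. This is the elementary case of Sard's theorem.
\item[(c)] Let $C\subset E$ be a Borel set which meets every translate of the span of $e_1,\dots,e_N$ in a Lebesgue null set. Then $C$ is the union of Borel sets $C_1,\dots,C_N$ such that $\{t:f+te_j\in C_j\}$ is null for all $f$ and $j$. This is a consequence of Fubini's theorem \cite[Proposition 6.29]{BL}.
\end{itemize}
The next statement is known, see \cite[Section 2]{BM}. We include a direct proof.

\begin{prop}\label{transfer}
Let $S$ be a $C^1$ submanifold of codimension $d\ge n$ in $J^q(B^n,Y)$, and let $r\ge q+1$. Then $NS$ is Baire meager and Aronszajn null in $F$. If $d>n$, it is rectifiable of codimension $d-n$.
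\end{prop}

\begin{proof}
Take any $C^1$ chart of $F$, modeled on $E$, and compose the evaluation with a local equation of $S$. By (a), this gives a $C^1$ submersion $\Phi:\Omega\to\R^d$ on an open set $\Omega\subset\R^n\times E$. Countably many equations suffice to describe $S$, so it is enough to study $\pi(P)$, where $\pi(x,f)=f$ and
\[
P=\{(x,f)\in\Omega:\ \Phi=0\text{ and }\partial_x\Phi\text{ is not onto}\}.
\]

By the implicit function theorem, $\Phi^{-1}(0)$ is locally the graph of a Lipschitz map with values in a space of dimension $d$. Such a map extends, coordinate by coordinate, to a globally defined Lipschitz map. So $P$ is a countable union of Lipschitz graphs of codimension $d$. As $\pi$ is Fredholm of index $n$, this proves the last assertion.

Now let $(e_j)$ have dense span, and let $E_N$ be the span of $e_1,\dots,e_N$. We can cover $\Omega$ by countably many products of closed balls $K\subset\Omega$ such that, for some $N=N(K)$, the restriction of $d\Phi$ to $\R^n\times E_N$ is onto at each point of $K$. The set $C=\pi(P\cap K)$ is closed, because the first factor of $K$ is compact.

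For $f\in E$, the zeros of $\Phi$ in $\R^n\times(f+E_N)$ form, near $K$, a $C^1$ manifold $M$ of dimension $\dim E_N+n-d\le\dim E_N$. At a regular point of $\pi:M\to f+E_N$, the space $\partial_f\Phi(E_N)$ is contained in the image of $\partial_x\Phi$, so that $\partial_x\Phi$ is onto. Hence $C\cap(f+E_N)$ consists of critical values, and has measure zero by (b). It follows that $C$ has empty interior, and (c) provides the decomposition required for Aronszajn null sets.
\end{proof}

\section{The set of non-transverse jets}\label{proof}

Since the question is local, we work in jet coordinates $(x_i,y^s_\alpha)$ on $J^{p+1}(X,Y)$, where $|\alpha|\le p+1$ and $y^s_\alpha(j^{p+1}_xf)=\partial^\alpha f^s(x)$. We may also assume that $A=G^{-1}(0)$ for a $C^k$ submersion $G$ with values in $\R^c$. We view $G$ as a function on $J^{p+1}(X,Y)$ which does not depend on the variables of order $p+1$.

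Let $\delta_1,\dots,\delta_n$ be the unit multi-indices. The vector fields
\[
\partial^s_\alpha=\frac{\partial}{\partial y^s_\alpha},
\qquad
D_i=\frac{\partial}{\partial x_i}+\sum_{s,\ |\alpha|\le p}y^s_{\alpha+\delta_i}\,\partial^s_\alpha
\]
form a frame. The fields $\partial^s_\alpha$ commute with each other, and
\begin{equation}\label{bracket}
[\partial^s_\beta,D_i]=\partial^s_{\beta-\delta_i}\quad\text{if }\beta_i>0,
\qquad [\partial^s_\beta,D_i]=0\quad\text{if }\beta_i=0 .
\end{equation}
By the chain rule, $\partial_{x_i}(G\circ j^pf)=(D_iG)\circ j^{p+1}f$. Therefore
\begin{equation}\label{tilde}
\tilde A=\{z:\ G(z)=0\text{ and }D_1G(z),\dots,D_nG(z)\text{ do not span }\R^c\}.
\end{equation}

\subsection{The general case}\label{general}

We prove Theorem~\ref{jets}. We split $\tilde A$ into finitely many pieces, write equations satisfied by each piece, and show that $n+1$ of these equations are independent.

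\medskip\noindent\textbf{The pieces.}
Order all the multi-indices of length at most $p+1$ lexicographically: $\beta>\alpha$ if the first nonzero entry of $\beta-\alpha$ is positive. Let $\V_\alpha$ be the space of linear combinations, with constant coefficients, of all the $D_i$ and of the $\partial^s_\beta$ with $\beta>\alpha$. Set
\[
R_\alpha(z)=\{vG(z):v\in\V_\alpha\}\subset\R^c .
\]
Let $z\in\tilde A$. By \eqref{tilde}, $R_\alpha(z)\ne\R^c$ when $\alpha$ is the largest multi-index. Take the smallest $\alpha$ for which $R_\alpha(z)\neq\R^c$. Then
\begin{equation}\label{span}
R_\alpha(z)\text{ and the vectors }\partial^s_\alpha G(z),\ 1\le s\le\dim Y,\text{ together span }\R^c .
\end{equation}
This follows from minimality if $\alpha\neq0$, and from the surjectivity of $dG$ if $\alpha=0$. In particular $G$ depends on some $y^s_\alpha$, so $|\alpha|\le p$.

We group the points of $\tilde A$ according to this index $\alpha$ and to the integer $\rho=\dim R_\alpha(z)<c$. Let $Z$ be one of the resulting pieces, and let $z_0\in Z$. By the Lindel\"of property, it is enough to show that a neighborhood of $z_0$ in $Z$ lies in a $C^{k-1}$ submanifold of codimension $n+1$.

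\medskip\noindent\textbf{The equations.}
Choose $v_1,\dots,v_\rho\in\V_\alpha$ and $w_{\rho+1},\dots,w_c\in\R^c$ such that
\[
v_1G(z),\ \dots,\ v_\rho G(z),\ w_{\rho+1},\ \dots,\ w_c
\]
is a basis of $\R^c$ for $z=z_0$, hence for all $z$ in a neighborhood $U$ of $z_0$. Let $\lambda(z)$ be the last element of the dual basis. It is a $C^{k-1}$ function of $z$. For $z\in Z\cap U$, the first $\rho$ vectors span $R_\alpha(z)$, so $\lambda(z)$ vanishes on $R_\alpha(z)$. Thus the $C^{k-1}$ functions
\begin{equation}\label{equations}
G_1,\dots,G_c\qquad\text{and}\qquad g_v=\lambda\cdot vG\quad(v\in\V_\alpha)
\end{equation}
vanish on $Z\cap U$. Let $T$ be the common kernel of their differentials at $z_0$. We claim that $T$ has codimension at least $n+1$. Given this, $n+1$ of the functions \eqref{equations} have independent differentials at $z_0$, and their common zero set near $z_0$ is the required submanifold.

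\medskip\noindent\textbf{The bracket.}
We identify constant combinations of our frame with their values at $z_0$. The covector $\xi=\lambda(z_0)\circ dG_{z_0}$ vanishes on $T$ and on $\V_\alpha$. By \eqref{span}, there is an $s$ such that $\xi(\partial^s_\alpha)\neq0$. Set
\[
V_j=\partial^s_{\alpha+\delta_j},\qquad
W=\operatorname{Span}(V_1,\dots,V_n,D_1,\dots,D_n)\subset\V_\alpha,
\]
and consider on $W$ the alternating form $\omega(u,v)=\xi([u,v])$.

This form is non-degenerate. Indeed, \eqref{bracket} gives $\omega(V_j,D_j)=\xi(\partial^s_\alpha)\ne0$. For $j<i$, the bracket $[V_j,D_i]$ is either zero or $\partial^s_{\alpha+\delta_j-\delta_i}$. It belongs to $\V_\alpha$ in both cases, so $\omega(V_j,D_i)=0$. The matrix $\big(\omega(V_j,D_i)\big)$ is thus triangular and invertible, while $\omega(V_i,V_j)=0$ for all $i,j$.

On the other hand, $\omega$ vanishes on $T\cap W$. Indeed, if $u,v\in T\cap W$, then $uG$, $vG$, $ug_v$ and $vg_u$ are all zero at $z_0$. At this point we get the general form of \eqref{example}:
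\[
0=ug_v-vg_u=(u\lambda)\cdot vG-(v\lambda)\cdot uG+\lambda\cdot[u,v]G=\omega(u,v).
\]

An isotropic subspace of a symplectic space of dimension $2n$ has dimension at most $n$. So $\dim(T\cap W)\le n$, and $T$ has codimension at least $n$ in $T+W$. Since $T+W$ lies in the hyperplane $\ker\xi$, the claim follows, and Theorem~\ref{jets} is proved.\qed

\subsection{The analytic and non-degenerate cases}

This subsection is not needed for Theorem~\ref{main}. Theorems 6 and 7 of \cite{BM} are stated with an equality, which we recover here.

A smooth submanifold $A$ is called \emph{analytic} if it is locally, in suitable jet coordinates, the zero set of finitely many analytic functions. The submanifold $A$ is \emph{non-degenerate} if, wherever $G=0$, the vectors $D_iG$ and $\partial^s_\alpha G$ with $|\alpha|=p$ span $\R^c$. This is the condition of \cite{BM}, written in coordinates.

\begin{prop}
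In Theorem~\ref{jets}, assume that $A$ is analytic or non-degenerate. Then $\tilde A$ is equal to a countable union of $C^{k-1}$ submanifolds of codimension at least $n+1$.
\end{prop}

\begin{proof}
A smooth submanifold which is a real analytic set is an analytic submanifold \cite[Chapter VI, Proposition 3.11]{M}. In the analytic case we can therefore take $G$ analytic. By \eqref{tilde}, $\tilde A$ is then locally an analytic set, hence a countable union of analytic submanifolds. Theorem~\ref{jets} bounds their Hausdorff dimension, so they have codimension at least $n+1$.

In the non-degenerate case, let $z_0\in\tilde A$ and let $\rho<c$ be the rank of the vectors $D_iG(z_0)$. Choose a basis $v_1,\dots,v_n$ of $\operatorname{Span}(D_1,\dots,D_n)$ such that $v_iG(z_0)=0$ for $i>\rho$. From $v_1,\dots,v_\rho$, construct $U$, $\lambda$, $g_v$ and $\xi$ as in Section~\ref{general}. The set
\[
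M=\{z\in U:\ G=0,\ g_{v_i}=0\text{ for }i>\rho\}
\]
is contained in $\tilde A$, because $g_{v_i}\equiv0$ for $i\le\rho$. It contains all the points of $\tilde A\cap U$ of rank $\rho$. It remains to see that its $c+n-\rho\ge n+1$ equations are independent at $z_0$.

By non-degeneracy, $\xi(\partial^s_\alpha)\ne0$ for some $s$ and some $\alpha$ of length $p$. Take the largest such $\alpha$, and set $V_j=\partial^s_{\alpha+\delta_j}$. The matrix $\big(\xi([V_j,D_i])\big)$ is again triangular and invertible. We have $V_jG\equiv0$, and so $V_jg_{v_i}(z_0)=\xi([V_j,v_i])$ for $i>\rho$. The differentials of these $n-\rho$ functions are thus independent on the span of the $V_j$, where $dG$ vanishes. Since $dG$ is onto, all the equations are independent.
\end{proof}

\end{document}
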